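\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Vorticity Gradient Growth in a Two-Dimensional Capillary Drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar drop of ideal fluid whose entire boundary is free and carries surface tension. For the disk and a smooth velocity profile of arbitrarily small amplitude, we show that the vorticity gradient grows exponentially in a H\"older norm of any prescribed exponent, and superlinearly on average in $L^\infty$, throughout the lifespan. For the same data, $\|\nabla\omega\|_{L^\infty}$ grows double exponentially, with the optimal asymptotic rate, as long as the curvature stays below a prescribed bound in $C^{1,\beta}$. With no condition on the surface, we obtain exponential growth of $\|\nabla\omega\|_{L^\infty}$ for velocities in $H^s$, $3\le s<4$. The unconditional results extend to all doubly symmetric drops of isoperimetric ratio less than two.
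\end{abstract}

\section{Introduction}
Let $\calD_t\subset\R^2$ be a bounded, simply connected region filled with ideal fluid and surrounded by vacuum. The velocity $u$ and the pressure $p$ solve
\begin{equation}\label{eq:euler}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=0,\quad \nabla\cdot u=0&\text{in }\calD_t,\\
V=u\cdot\calN,\quad p=\sigma\calH&\text{on }\Gamma_t:=\p\calD_t.
\end{cases}
\end{equation}
Here $\calN$, $V$ and $\calH$ are the outward normal, the normal velocity and the curvature of $\Gamma_t$. By rescaling time we take the surface tension to be $\sigma=1$. The problem is locally well posed \cite{CS,SZ1,SZ2}. We write $[0,T_*)$ for the lifespan of the regular solution and $\omega=\p_1u_2-\p_2u_1$ for its vorticity.

In a fixed domain, $\|\nabla\omega\|_{L^\infty}$ grows at most double exponentially. Kiselev and \v{S}ver\'ak \cite{KS} attained such growth at the boundary of a disk, and Xu \cite{Xu} treated other symmetric domains. Zlato\v{s} \cite{Z2} found and attained the maximal rate on the half-plane. Less is known away from a wall. On the torus, Denisov \cite{Den} proved superlinear gradient growth for smooth data (see also \cite{JYZ}). Zlato\v{s} \cite{Z1} proved exponential growth of $\nabla\omega$ for $C^{1,\alpha}$ vorticity and of $\nabla^2\omega$ for smooth vorticity. On the plane, Chen and Zhang \cite{CZ} recently reached any subexponential rate with smooth data of finite energy, and a double exponential rate with infinite energy. Their data consist of infinitely many distant pieces, which a bounded drop cannot contain.

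For \eqref{eq:euler} with a fixed bottom, double exponential growth was proved by Hu, Luo and Yao \cite{HLY}, and with gravity by Tu \cite{Tu}. In both works the growth takes place on the bottom. Luo and Yang \cite{LY} study gradient blow-up in connection with the collapse of a cavity. For a drop, the best result known to us is due to Hu \cite[Theorem 1.1]{Hu}. It provides a smooth $v_0$ on $\calD_0=B_2$ such that, for small $\eps$, the solution with $u_0=\eps v_0$ satisfies
\begin{equation}\label{est:Hu}
\sup_{t\le T}\|\nabla^2\omega(t)\|_{L^\infty(\calD_t)}\ge\eps e^{\eps T}\qquad\text{for }T_1(\eps)<T<T_*.
\end{equation}
This gives no information on the size of $\nabla\omega$. Our main result, in the same setting, is the following.

\begin{thm}\label{thm:main}
Let $\calD_0=B_2$, and fix $\alpha\in(0,1]$, $q\in(1,\infty]$ and $\lambda\ge1$. There are $v_0\in C^\infty(\overline{B_2})$ with $\|\operatorname{curl}v_0\|_{L^\infty}=1$ and $\eps_0>0$ such that, for $0<\eps<\eps_0$, the solution with $u_0=\eps v_0$ has the following properties.
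\begin{enumerate}
\item[(a)] At every $t\in[0,T_*)$,
\begin{equation}\label{est:a}
[\nabla\omega(t)]_{C^{0,\alpha}(\calD_t)}\ge\eps e^{\lambda\eps t},\qquad \|\nabla^2\omega(t)\|_{L^q(\calD_t)}\ge\eps e^{\lambda\eps t}.
\end{equation}
\item[(b)] We have
\begin{equation}\label{est:b}
\int_0^{T_*}\frac{dt}{\|\nabla\omega(t)\|_{L^\infty(\calD_t)}}\le\eps^{-2}.
\end{equation}
In particular, if $T_*=\infty$, then $T^{-2}\int_0^T\|\nabla\omega\|_{L^\infty}\,dt\to\infty$ as $T\to\infty$.
\item[(c)] For any $M\ge1$ and $\beta\in(0,\frac12)$ there is $\eps_1>0$ such that, for $\eps<\eps_1$,
\begin{equation}\label{est:c}
\|\nabla\omega(t)\|_{L^\infty(\calD_t)}\ge\eps\exp\big(e^{\eps t/\pi}\big)
\end{equation}
at every $t<T_*$ for which either $\eps t\le M$ or
\begin{equation}\label{hyp}
\sup_{0\le s\le t}\|\calH(s)\|_{C^{1,\beta}(\Gamma_s)}\le M.
\end{equation}
If $T_*=\infty$ and \eqref{hyp} holds for all $t$, then
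\begin{equation}\label{est:sharp}
\lim_{t\to\infty}\frac{\log\log\|\nabla\omega(t)\|_{L^\infty(\calD_t)}}{\eps t}=\frac2\pi.
\end{equation}
\end{enumerate}
\end{thm}

If the velocity has finite regularity at one point, the gradient itself grows exponentially with no condition on the surface.

\begin{thm}\label{thm:Hs}
Let $\calD_0=B_2$, $s\in[3,4)$ and $\lambda\ge1$. There is $v_0\in H^s(B_2)\cap C^2(\overline{B_2})$, smooth away from the origin and with $\|\operatorname{curl}v_0\|_{L^\infty}=1$, such that for all small $\eps>0$ the solution with $u_0=\eps v_0$ satisfies
\begin{equation}\label{est:Hs}
\|\nabla\omega(t)\|_{L^\infty(\calD_t)}\ge\eps e^{\lambda\eps t}\qquad\text{for all }t\in[0,T_*).
\end{equation}
\end{thm}

In \cite[Remark 3.3]{Hu} it is asked whether the surface can be kept away from the origin when $\calD_0$ is not close to a disk. We show that it can below an explicit threshold, which yields the next result.

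\begin{thm}\label{thm:domain}
Let $\calD_0$ be doubly symmetric in the sense of Definition \ref{def:sym}, with $|\Gamma_0|^2<8\pi|\calD_0|$. Fix $\alpha,q,\lambda,s$ as above. For each small $\eps>0$ there is a smooth $u_0$, tangent to $\Gamma_0$ and with $\|\omega_0\|_{L^\infty}=\eps$, for which \eqref{est:a} and \eqref{est:b} hold. There is also such a $u_0$ of class $H^s\cap C^2$ for which \eqref{est:Hs} holds.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For smooth data, ``regular'' means $H^k$ with $k$ large. For \eqref{est:Hs} it refers to the $H^3$ class of \cite{SZ1,SZ2}. There we use only that the flow map is $C^1$ and the facts in Section \ref{sec:sym}.
\item Part (a) with $q=\infty$ and $\lambda=1$ contains \eqref{est:Hu}, without the supremum in time or the waiting time. With $q=2$ it gives exponential growth of $\|u\|_{H^3}$.
\item The profile $v_0$ does not depend on $M$ or $\beta$. The upper bound in \eqref{est:sharp} is a general one (see Section \ref{sec:double}), so no choice of admissible profile gives a larger rate under \eqref{hyp}.
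\item One would like \eqref{est:c} on the whole lifespan without \eqref{hyp}. We do not prove this, and we do not know whether \eqref{hyp} persists. As in \cite{Hu,HLY,Tu}, nothing is claimed about the size of $T_*$.
\end{enumerate}
\end{rmk}

\subsection{Strategy of the Proof}
We use the odd-odd symmetry of \cite{Z1,Hu}, and we follow \cite{HLY,Hu} in controlling the surface through the energy. The flow that we construct runs along the free surface towards the $x_1$-axis, along that axis towards the origin, and out along the $x_2$-axis.

The unconditional results come from the origin. The measure $dl/|\nabla\omega|$ is transported along each axis. Its flux through a fixed point gives \eqref{est:b}, by a one-dimensional version of the flux argument in \cite{Den}. For the type of singular profile used in \cite{Z1}, it also gives \eqref{est:Hs}. For \eqref{est:a}, we show that the particles which remain near the origin occupy an exponentially small area, and we apply Rolle's theorem across this set. No bound on $\nabla\omega$ at earlier times is needed, so the estimate holds at every time.

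The double exponential growth occurs on the free surface itself. There the strain induced by the motion of the surface may be much larger than the vortical strain, even under \eqref{hyp}. In conformal coordinates, however, the induced velocity is a time derivative up to quadratic terms. We remove it by a change of variables, as in the classical computation of Stokes drift. Interpolation between the energy and \eqref{hyp} shows that the remainder is $o(\eps)$ in $C^1$. We can then run the trapezoid argument of \cite{KS}, and widening the trapezoid gives the rate $2/\pi$ known from \cite{Z2}.

We write $B_r$ for the disk of radius $r$ about the origin, $Q=(0,\infty)^2$, $\tilde x=(-x_1,x_2)$ and $\nabla^\perp=(-\p_2,\p_1)$. We identify $\R^2$ with $\mathbb C$ when convenient. The constants $C$, $C_0$, $C_2$ and those in $O(\cdot)$ are universal. The constants in $\lesssim$ may depend on $M$ and $\beta$. For noninteger $s$, $C^s$ is the H\"older space.

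\section{Symmetry and Transported Quantities}\label{sec:sym}

\begin{defn}\label{def:sym}
A smooth Jordan domain containing the origin is \emph{doubly symmetric} if it is invariant under reflection in both axes. A function $f\in C^1(\overline{\calD_0})$ on such a domain is \emph{admissible} if it is odd in each variable and $0\le f\le1$ in $\calD_0\cap Q$. We then set $v[f]=\nabla^\perp\psi_0$, where $-\Delta\psi_0=f$ in $\calD_0$ and $\psi_0=0$ on $\Gamma_0$.
\end{defn}

From now on $u_0=\eps v[f]$ with $f$ admissible, and
\[
g:=-\omega/\eps,\qquad\text{so that }g(0)=f.
\]
The flow map $\Phi_t$ preserves area, and $g(t)\circ\Phi_t=f$. By uniqueness, $\calD_t$ is doubly symmetric and $\Phi_t$ commutes with both reflections \cite[Lemma 2.2]{Hu}. Hence the axes and quadrants are invariant, $g$ is odd in each variable, and
\begin{equation}\label{eq:bad}
0\le g\le1\ \text{ in }\calD_t\cap Q,\qquad |\{g(t)\ne1\}\cap Q|=|\{f\ne1\}\cap Q|.
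\end{equation}
With $K(t)=\frac12\|u(t)\|_{L^2(\calD_t)}^2$, conservation of energy \cite[Proposition 2.5]{Hu} reads
\begin{equation}\label{eq:energy}
K(t)+|\Gamma_t|=K(0)+|\Gamma_0|.
\end{equation}
Since $|f|\le1$, the ratio $K(0)/\eps^2$ is bounded in terms of $\calD_0$ alone.

\begin{lem}\label{lem:axis}
Let $\varphi_t$ be the restriction of $\Phi_t$ to one of the axes. Then $|\nabla\omega(t,\varphi_t(a))|=\varphi_t'(a)|\nabla\omega_0(a)|$. Consequently, for a segment $I$ of that axis,
\begin{equation}\label{eq:axis}
\int_{\varphi_t(I)}\frac{dl}{|\nabla\omega(t)|}=\int_I\frac{dl}{|\nabla\omega_0|}.
\end{equation}
\end{lem}
\begin{proof}
On the axis, $D\Phi_t$ is diagonal by symmetry and has determinant one. Its normal entry is therefore $1/\varphi_t'$. Since $\omega$ vanishes on the axis, its gradient is normal to it. Now differentiate $\omega(t)\circ\Phi_t=\omega_0$ in the normal direction.
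\end{proof}

\section{Confinement Lemmas for the Free Boundary}

\begin{lem}\label{lem:confine}
Suppose $|\Gamma_0|^2<8\pi|\calD_0|$. There are $R,\eps_0>0$, depending only on $\calD_0$, such that for $\eps<\eps_0$, every admissible $f$ and every $t<T_*$,
\begin{equation}\label{est:confine}
B_R\subset\calD_t,\qquad\|u(t)\|_{L^2(\calD_t)}\le\mathcal E\eps.
\end{equation}
The number $\mathcal E$ depends only on $\calD_0$ and $\eps$. It is universal if $\calD_0=B_2$.
\end{lem}
\begin{proof}
Let $x\in\Gamma_t$ be nearest to the origin. The chord $[-x,x]$ cuts $\calD_t$ into two Jordan domains, which are exchanged by the rotation through $\pi$. Each has area $|\calD_0|/2$ and perimeter $|\Gamma_t|/2+2|x|$. The isoperimetric inequality and \eqref{eq:energy} give
\[
4|x|\ge\sqrt{8\pi|\calD_0|}-|\Gamma_t|\ge\sqrt{8\pi|\calD_0|}-|\Gamma_0|-K(0).
\]
So $R=\frac15(\sqrt{8\pi|\calD_0|}-|\Gamma_0|)$ works for small $\eps$. Also $K(t)\le K(0)+|\Gamma_0|-\sqrt{4\pi|\calD_0|}$, and the right side equals $K(0)$ for a disk.
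\end{proof}

The constant $8\pi$ is the best that length and area can give, as two equal disks joined by a short thin neck show. For the disk we also need a finer statement.

\begin{lem}\label{lem:annulus}
If $\calD_0=B_2$ and $\eps$ is small, then $B_{2-C\eps}\subset\calD_t\subset B_{2+C\eps}$ for $t<T_*$.
\end{lem}
\begin{proof}
We argue as in \cite[Lemma 3.1]{Hu}. Let $r_-\le2\le r_+$ be the inradius and circumradius of $\calD_t$. Bonnesen's inequality \cite{Oss} states that $|\Gamma_t|^2-4\pi|\calD_t|\ge\pi^2(r_+-r_-)^2$. (The square is missing in \cite{Hu}, which is harmless there.) Since $|\Gamma_t|\le4\pi+C\eps^2$, we get $r_+-r_-\le C\eps$. The circumscribed disk is unique, so it is $B_{r_+}$ by symmetry. An inscribed disk of radius $r_-$ has its center within $r_+-r_-$ of the origin, and so contains $B_{2r_--r_+}$.
\end{proof}

\section{Approximate Biot-Savart Laws at the Center and at the Surface}

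For a bounded function $G$ and $0<r\le R$, put
\[
\Omega_R[G](r)=\frac4\pi\int_{Q\cap\{r<|x|<R\}}\frac{x_1x_2}{|x|^4}G(x)\,dx.
\]
If $0\le G\le1$ in $Q\cap B_R$, polar coordinates give
\begin{equation}\label{est:Om1}
0\le\Omega_R[G](r)-\Omega_R[G](r')\le\frac2\pi\log\frac{r'}r\qquad(r\le r'\le R).
\end{equation}
The kernel $x_1x_2|x|^{-4}$ is at most $1/(2\delta^2)$ outside $B_\delta$. So if moreover $|\{G\ne1\}\cap Q\cap B_R|\le2\delta^2$, then
\begin{equation}\label{est:Om2}
\Omega_R[G](r)\ge\frac2\pi\Big(\log\frac R\delta-2\Big)\qquad(r\le\delta\le R).
\end{equation}
We use the following local version of \cite[Lemma 3.1]{KS}; see also \cite{Elg} and \cite[Proposition 4.1]{Hu}.

\begin{lem}\label{lem:key}
Let $\psi\in H^1(B_R)$ be odd in each variable, with $-\Delta\psi=G$ and $|G|\le1$. Then for $0<|x|\le R/2$,
\[
\big|\nabla^\perp\psi(x)-\Omega_R[G](|x|)\,\tilde x\big|\le C_0\big(1+R^{-2}\|\nabla\psi\|_{L^2(B_R)}\big)|x|.
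\]
\end{lem}
\begin{proof}
Let $\psi_N(x)=-\frac1{2\pi}\int_{B_R}\log|x-y|\,G(y)\,dy$. The field $\nabla(\psi-\psi_N)$ is harmonic, vanishes at the origin by symmetry, and has $L^2$ norm at most $\|\nabla\psi\|_{L^2}+CR^2$. By interior estimates it is bounded by the right side.

In $\nabla^\perp\psi_N(x)$, the region $|y|<2|x|$ contributes $O(|x|)$. For $|y|\ge2|x|$, expand the kernel to first order at $x=0$. The remainder is $O(|x|^2|y|^{-3})$ and integrates to $O(|x|)$. Since $G$ is odd in each variable, only the term containing $\p_1\p_2\log|y|=-2y_1y_2|y|^{-4}$ survives integration. It gives $\Omega_R[G](2|x|)\tilde x=\Omega_R[G](|x|)\tilde x+O(|x|)$.
\end{proof}

\subsection{The Flow near the Center}

\begin{prop}\label{prop:center}
Assume \eqref{est:confine} and let $\Lambda\ge1$. Let $\delta$ be small in terms of $R,\mathcal E,\Lambda$, and suppose $|\{f\ne1\}\cap Q|\le\delta^2$. Then for $t<T_*$ and $x\in\overline Q$ with $0<|x|\le\delta$,
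\begin{gather}
u_1\le-\Lambda\eps x_1\quad\text{if }x_2\le x_1,\qquad u_2\ge\Lambda\eps x_2\quad\text{if }x_1\le x_2,\label{est:hyp}\\
u_2(t,0,x_2)\le\eps x_2\log(R/x_2).\label{est:loglip}
\end{gather}
\end{prop}
\begin{proof}
Set $C_1=C_0(1+\mathcal ER^{-2})$ and require $\frac2\pi(\log\frac R\delta-2)\ge\Lambda+2C_1$. Lemma \ref{lem:key}, applied to the stream function of $u/\eps$, gives $|u-\eps\Omega_R[g](|x|)\tilde x|\le C_1\eps|x|$. Now \eqref{est:hyp} follows from \eqref{eq:bad} and \eqref{est:Om2}. The bound \eqref{est:loglip} follows from \eqref{est:Om1} and $C_1\le\frac1\pi\log(R/x_2)$.
\end{proof}

\subsection{Estimates of the Free Surface}\label{sec:surface}
In the rest of this section $\calD_0=B_2$, $f$ is smooth, \eqref{hyp} holds on $[0,T]\subset[0,T_*)$, and $\eps$ is small in terms of $M$ and $\beta$. We use the $L^2$-orthogonal decomposition
\[
u=\nabla^\perp\Psi+\nabla\phi,\qquad \Delta\Psi=\omega,\quad\Psi|_{\Gamma_t}=0,\qquad\Delta\phi=0,\quad\p_\calN\phi=V.
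\]
Put $m=\frac52+\beta$ and $\gamma=\beta/4$. For a periodic function $\varphi$ and $r\in\{\frac12,-1\}$, Bernstein's inequality on Littlewood-Paley pieces gives
\begin{equation}\label{est:interp}
\|\varphi\|_{H^{r+1/2}}\lesssim\eps,\quad\|\varphi\|_{C^{r+m}}\lesssim1\quad\Longrightarrow\quad\|\varphi\|_{C^s}\lesssim\eps^{1-(s-r)/m}
\end{equation}
for positive noninteger $s\in(r,r+m)$.

\begin{lem}\label{lem:h}
On $[0,T]$ we have $\Gamma_t=\{2e^{h(t,\theta)+i\theta}:\theta\in\R\}$, where
\[
\|h\|_{H^1}+\|h_t\|_{H^{-1/2}}\lesssim\eps,\qquad\|h\|_{C^{3+\beta}}+\|h_t\|_{C^{3/2+\beta}}+\|\nabla\phi\|_{C^1(\calD_t)}\lesssim1.
\]
\end{lem}
\begin{proof}
As a function of arclength, $|x|-2$ is $O(\eps)$ on $\Gamma_t$, and its second derivative is bounded by $M+1$. Its first derivative is thus $\lesssim\eps^{1/2}$. Hence the Jordan curve $\Gamma_t$ is a polar graph $r=2e^h$, and \eqref{hyp} gives $\|h\|_{C^{3+\beta}}\lesssim1$.

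From $\int r^2d\theta=8\pi$ we get $\int r\,d\theta=4\pi-\frac14\int(r-2)^2d\theta\ge4\pi-C\eps^2$. Comparing with $\int(r^2+r_\theta^2)^{1/2}d\theta\le4\pi+C\eps^2$ gives $\|h\|_{H^1}\lesssim\eps$. For a test function $\varphi(\theta)$ with an $H^1(\calD_t)$ extension of comparable norm,
\[
\Big|\int r^2h_t\varphi\,d\theta\Big|=\Big|\int_{\Gamma_t}V\varphi\Big|=\Big|\int_{\calD_t}u\cdot\nabla\varphi\Big|\lesssim\eps\|\varphi\|_{H^{1/2}}.
\]
So $\|h_t\|_{H^{-1/2}}\lesssim\eps$.

The remaining bounds follow from a bootstrap. We have $h_t(0)=0$, since $u_0$ is tangent to $\Gamma_0$. Suppose $\|h_t\|_{C^{1+\beta}}\le1$ on $[0,T']$. The domains are uniformly $C^{3+\beta}$, so elliptic estimates \cite{GT} bound $\nabla\phi$ in $C^{1+\beta}$ and $\Psi$ in $W^{2,l}$ for each finite $l$. Since $-\Delta p=\p_iu_j\p_ju_i$ and $p=\calH$ on $\Gamma_t$, it follows that $\|u\|_{C^\beta}+\|\nabla p\|_{C^\beta}\lesssim1$. Along a surface particle $x(t)$ with polar angle $\theta(t)$, we have
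\[
\dot\theta=\Im(u/x),\qquad\mathcal A:=\frac{d^2}{dt^2}\log x=-\frac{\nabla p}x-\Big(\frac ux\Big)^2.
\]
Differentiating $\log|x|=\log2+h(t,\theta)$ twice gives
\[
h_{tt}=\Re\mathcal A-h_\theta\Im\mathcal A-2\dot\theta h_{t\theta}-\dot\theta^2h_{\theta\theta}.
\]
Therefore $\|h_{tt}\|_{C^\beta}\lesssim1$.

A real function $Y$ on $[0,T']$ with $Y'(0)=0$ satisfies $\sup|Y'|^2\le4\sup|Y|\sup|Y''|$. To see this, integrate $Y'$ over the interval of length $|Y'(t)|/\sup|Y''|$ ending at $t$, which lies in $[0,t]$. Applying this to each Littlewood-Paley piece of $h$ gives $\|h_t\|_{C^{3/2+\beta}}\lesssim1$. By \eqref{est:interp}, $\|h_t\|_{C^{1+\beta}}\lesssim\eps^{1/(2m)}$, which closes the bootstrap.
\end{proof}

Compose $e^{iz}$ with the Riemann map from the unit disk to $\calD_t$ that fixes $0$ and has positive derivative there. The result has the form
\[
Z(t,z)=2e^{i(z+W(t,z))},\qquad z=z_1+iz_2,\quad z_2\ge0,
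\]
with $W$ bounded, holomorphic and $2\pi$-periodic, and $W(0,\cdot)=0$. By symmetry $\Re W$ is odd and $\Im W$ is even in $z_1$. Moreover $Z$ maps $\{0<z_1<\pi/2\}$ into $Q$, and $Z(t,0)$ is the point of $\Gamma_t$ on the positive $x_1$-axis. Set
\[
F=\frac{Z_t}{Z'}=\frac{W_t}{1+W'},\qquad J=|Z'|^2=4e^{-2z_2}j,\qquad j=e^{-2\Im W}|1+W'|^2.
\]

\begin{lem}\label{lem:W}
On the half-plane, $\|W\|_{C^{2+\gamma}}\lesssim\eps^{1/m}$ and
\begin{equation}\label{est:quad}
\|W\|_{C^{2+\gamma}}\|F\|_{C^\gamma}+\|W\|_{C^{1+\gamma}}\|F\|_{C^{1+\gamma}}\lesssim\eps^{1+\beta/(2m)}.
\end{equation}
\end{lem}
\begin{proof}
It suffices to estimate boundary values, which are qualitatively regular by the Kellogg-Warschawski theorem \cite{Pom}. On $z_2=0$, the function $\Re W$ is, up to sign, the Hilbert transform of $\Im W$. With $\vartheta=z_1+\Re W$,
\[
\Im W=-h\circ\vartheta,\qquad\Im W'=-(h_\theta\circ\vartheta)(1+\Re W').
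\]
By \eqref{est:interp}, $\|h\|_{C^2}\to0$ as $\eps\to0$. The second identity bounds $W'$ in $L^2$, so $\vartheta$ is uniformly $C^{1/2}$ and $h_\theta\circ\vartheta$ is small in $C^\beta$. Since the Hilbert transform is bounded on $C^\beta$, the same identity shows that $W'$ is small in $C^\beta$. Differentiate twice more, each time absorbing the highest derivative of $W$, whose coefficient is $h_\theta\circ\vartheta$. This gives $\|W\|_{C^{3+\beta}}\lesssim1$. The first identity now gives $\|W\|_{H^1}\lesssim\eps$. By the implicit function theorem, it also shows that $W$ is differentiable in time.

On $z_2=0$ the kinematic condition reads $\Im F=-V/|Z'|$, where $V=2e^hh_t(1+h_\theta^2)^{-1/2}$. Since $\Re F$ is odd, $\|F\|_{C^s}\lesssim\|h_t\|_{C^s}$ for $s=\gamma,1+\gamma$. Apply \eqref{est:interp} to $W$ with $r=\frac12$ and to $h_t$ with $r=-1$. This proves the first claim, and bounds both products in \eqref{est:quad} by $\eps^{2-(5/2+2\gamma)/m}=\eps^{1+\beta/(2m)}$.
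\end{proof}

\subsection{The Flow near the Surface}
On the strip $\Sigma=\{0\le z_2\le1\}$, Lemma \ref{lem:W} gives $\frac12\le J\le5$ and $|\nabla J|\le C$. Define
\[
S(t,r)=\Omega_1\big[g(t)\circ Z(t)\big](r).
\]

\begin{prop}\label{prop:surface}
For $t\in[0,T]$ there are $C^1$ coordinates $y=y(t,z)$ on $[0,1]^2$, whose range contains $\overline Q\cap\overline{B_{1/4}}$, such that $y(0,z)=z$ and
\begin{equation}\label{est:yz}
|y_i-z_i|\le z_i/10,\qquad i=1,2.
\end{equation}
In these coordinates every fluid particle with $0<|y|\le\frac14$ satisfies
\begin{equation}\label{est:surface}
\big|\dot y-\eps S(t,|y|)\,\tilde y\big|\le C_2\eps|y|,
\end{equation}
where $C_2$ is universal. The same holds for the Euler flow in the rigid disk $B_2$, for any $\eps>0$, with $W=0$ and $y=z$.
\end{prop}
\begin{proof}
A particle $x=Z(t,z)$ satisfies $Z_t+Z'\dot z=u$. Hence
\[
\dot z=v+w,\qquad v=J^{-1}\nabla^\perp(\Psi\circ Z),\qquad w=J^{-1}\nabla(\phi\circ Z)-F.
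\]

\textbf{Step 1: the rotational part.} The function $\Psi\circ Z$ is odd in $z_1$, vanishes on $z_2=0$, and satisfies $-\Delta(\Psi\circ Z)=\eps J\,g\circ Z$. Its gradient is $O(\eps)$ in $L^2$ over a period, by conformal invariance. Extend it oddly in $z_2$, divide by $5\eps$, and apply Lemma \ref{lem:key} with $R=1$. Since $J(z)=J(0)+O(|z|)$, we have $\Omega_1[J\,g\circ Z]=J(0)S+O(1)$. Using also $|z|S(t,|z|)\le C$, we find
\begin{equation}\label{est:v}
v=\eps S(t,|z|)\tilde z+O(\eps|z|),\qquad|z|\le\tfrac12.
\end{equation}
For the rigid disk $w=0$, and the proof is complete.

\textbf{Step 2: the surface-induced part.} For a real periodic function $\varphi$, let $\mathcal G[\varphi]$ be the bounded antiholomorphic function whose imaginary part is $\varphi$ on $z_2=0$ and whose real part has mean zero. The operator $\mathcal G$ is bounded on H\"older spaces, and $\mathcal G[\Im F]=-\overline F$. On $z_2=0$ we have $\p_2(\phi\circ Z)=-|Z'|V=J\Im F$. Therefore
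\[
w=e^{2z_2}j^{-1}\mathcal G[j\Im F]-F.
\]
Define
\[
\xi=-W-e^{2z_2}\overline W,\qquad y=z-\xi(t,z).
\]
Both $\xi_i$ and $w_i$ vanish on $\{z_i=0\}$, for $i=1,2$. Since $\|\xi\|_{C^2(\Sigma)}$ is small, $z\mapsto y$ is injective and satisfies \eqref{est:yz}. For $y\in\overline Q\cap\overline{B_{1/4}}$, the map $z\mapsto y+\xi(t,z)$ is a contraction of $[0,2y_1]\times[0,2y_2]$. This proves the claim about the range.

Since $W_t=F+W'F$, the linear terms cancel in $w-\xi_t$:
\[
w-\xi_t=W'F+e^{2z_2}\Big(\overline{W'F}+(1-j^{-1})\overline F+j^{-1}\mathcal G[(j-1)\Im F]\Big).
\]
Along a particle,
\[
\dot y=(I-D\xi)v+\mathcal R,\qquad\mathcal R=w-\xi_t-(w\cdot\nabla)\xi.
\]
On $\Sigma$, for $s=\gamma$ and $s=1+\gamma$, we have $\|j^{\pm1}-1\|_{C^s}+\|D\xi\|_{C^s}\lesssim\|W\|_{C^{s+1}}$ and $\|w\|_{C^s}\lesssim\|F\|_{C^s}$. Recall the product estimate
\[
\|\varphi_1\varphi_2\|_{C^{1+\gamma}}\lesssim\|\varphi_1\|_{C^{1+\gamma}}\|\varphi_2\|_{L^\infty}+\|\varphi_1\|_{L^\infty}\|\varphi_2\|_{C^{1+\gamma}}.
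\]
Together with \eqref{est:quad}, it gives $\|\mathcal R\|_{C^1(\Sigma)}\lesssim\eps^{1+\beta/(2m)}$. As $\mathcal R(t,0)=0$, we get $|\mathcal R|\le\eps|z|$ for small $\eps$.

\textbf{Step 3: conclusion.} The matrix $P=I-D\xi(t,0)$ is diagonal, so $P\tilde z=\widetilde{Pz}$. Also $I-D\xi=P+O(|z|)$ and $y=Pz+O(|z|^2)$. Thus \eqref{est:v} gives $\dot y=\eps S(t,|z|)\tilde y+O(\eps|z|)$. Finally $S(t,|z|)=S(t,|y|)+O(1)$ by \eqref{est:Om1} and \eqref{est:yz}.
\end{proof}

\section{Proof of the Main Theorems}

Let $\chi$ be smooth, odd and nondecreasing, with $\chi(s)=s$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $\rho>0$, let $\mu:\R^2\to[0,1]$ be smooth and even in each variable. We require $\mu=0$ on $\{\rho\}\times[0,\rho]$, and $\mu=1$ where $|x_1|\le\rho/2$ or $\max\{|x_1|,|x_2|\}\ge2\rho$. Our profile is $v_0=v[f]$ with
\begin{equation}\label{eq:f}
f(x)=\chi\Big(\frac{x_1}{2\rho}\Big)\chi\Big(\frac{x_2}{2\rho}\Big)\mu(x).
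\end{equation}
This function is admissible and equals $1$ where $x_1,x_2\ge2\rho$.

We choose $\Lambda$ large, then $\delta$ small, then $\rho$ small. In particular we take $2\rho\le\delta$ and $|\{f\ne1\}\cap\calD_0\cap Q|\le\delta^2$, so that Proposition \ref{prop:center} applies. Further conditions appear below and respect this order. For $\calD_0=B_2$, Lemma \ref{lem:confine} shows that the choices are independent of $\eps$. For other domains they may depend on $\eps$, and Sections \ref{sec:exp} and \ref{sec:grad} then prove Theorem \ref{thm:domain} without change.

\subsection{Exponential Growth at Every Time}\label{sec:exp}
Let $E_t$ be the compact set of positions at time $t$ of those particles which stay in $[0,\rho]^2$ throughout $[0,t]$.

\begin{lem}\label{lem:escape}
We have $|E_t|\le\rho^2e^{-\Lambda\eps t}$. For each $x_2\in(0,\rho)$ there is $\ell>0$ such that $[0,\ell]\times\{x_2\}\subset E_t$ and $\omega(t,\ell,x_2)=0$.
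\end{lem}
\begin{proof}
By \eqref{est:hyp}, no particle in the square passes from $\{x_2\ge x_1\}$ to $\{x_2<x_1\}$. Consider a particle of $E_t$ at time $t/2$. If $x_2<x_1$ then, the same was true at all earlier times, so $x_1(t/2)\le\rho e^{-\Lambda\eps t/2}$. Otherwise $x_2\ge x_1$ on $[t/2,t]$, so $x_2(t/2)\le\rho e^{-\Lambda\eps t/2}$. In both cases the particle lies in $[0,\rho e^{-\Lambda\eps t/2}]^2$ at time $t/2$. The area bound follows by incompressibility.

Next, $(0,x_2)\in E_t$, since this point moves down the axis backward in time. Let $\ell$ be maximal with $[0,\ell]\times\{x_2\}\subset E_t$. By maximality and continuity of the flow, the trajectory ending at $(\ell,x_2)$ touches the top or the right side of the square. It cannot touch the top, because $u_2>0$ there and its final height is less than $\rho$. It cannot touch the right side at a positive time, because $u_1<0$ there. So it starts on $\{\rho\}\times[0,\rho]$, where $f=0$. In particular it is not on the $x_2$-axis, and $\ell>0$.
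\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put $I(t)=\int_0^\rho|\p_1\omega(t,0,x_2)|\,dx_2$. By Lemma \ref{lem:escape} and Rolle's theorem, $\p_1\omega(t,\cdot,x_2)$ has a zero in $(0,\ell)$. Hence $|\p_1\omega(t,0,x_2)|$ is at most $[\nabla\omega]_{C^{0,\alpha}}\ell^\alpha$, and at most $\int_0^\ell|\p_1^2\omega|\,dx_1$. Integrating in $x_2$ and using H\"older's inequality, we get
\begin{equation}\label{est:Iup}
I(t)\le[\nabla\omega(t)]_{C^{0,\alpha}}\,\rho^{1+\alpha}e^{-\alpha\Lambda\eps t},\qquad I(t)\le\|\nabla^2\omega(t)\|_{L^q}\big(\rho^2e^{-\Lambda\eps t}\big)^{1-1/q}.
\end{equation}

For a lower bound, let $\Phi_t(0,a)=(0,\rho/2)$. By \eqref{est:loglip}, $\log(R/a)\le e^{\eps t}\log(2R/\rho)$. The segment $\{0\}\times[\rho/2,\rho]$ comes from a subset of $\{0\}\times[a,\rho]$, where $|\nabla\omega_0|=\eps x_2/(4\rho^2)$. So \eqref{eq:axis} gives
\[
\int_{\rho/2}^\rho\frac{dx_2}{|\p_1\omega(t,0,x_2)|}\le\frac{4\rho^2}\eps\log\frac\rho a\le\frac{4\rho^2}\eps e^{\eps t}\log\frac{2R}\rho.
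\]
By the Cauchy-Schwarz inequality,
\[
I(t)\ge\frac{\eps e^{-\eps t}}{16\log(2R/\rho)}.
\]
Together with \eqref{est:Iup}, this proves \eqref{est:a} once $\Lambda\min\{\alpha,1-1/q\}\ge\lambda+1$ and $\rho$ is small.
\end{proof}

\subsection{Gradient Growth on the Axes}\label{sec:grad}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\varphi_t$ be the flow on the $x_1$-axis, and define $a(t)$ by $\varphi_t(a(t))=2\rho$. Then $\dot a=-u_1(t,2\rho,0)/\varphi_t'(a)>0$. So $a\ge2\rho$, and $|\nabla\omega_0(a,0)|=\eps/(2\rho)$. Lemma \ref{lem:axis} and \eqref{est:hyp} give
\[
\dot a(t)=\frac{\eps\,|u_1(t,2\rho,0)|}{2\rho\,|\nabla\omega(t,2\rho,0)|}\ge\frac{\Lambda\eps^2}{|\nabla\omega(t,2\rho,0)|}.
\]
Since $a\le\operatorname{diam}\calD_0$, integration proves \eqref{est:b} when $\Lambda\ge\operatorname{diam}\calD_0$. The last assertion follows from the Cauchy-Schwarz inequality on $[T/2,T]$, because the tail of a convergent integral tends to zero.
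\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hs}]
Fix $\nu\in(s-3,1)$. Let $\zeta$ be $x_1x_2|x|^{\nu-1}$ multiplied by a radial cutoff with values in $[0,1]$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Then $\zeta\in C^{1,\nu}\cap H^{s-1}$. Replace $f$ by $f+\zeta(\cdot/\rho)$. Since $|f|\le\frac18$ in $B_\rho$ and $|\zeta|\le\frac12$, the new function is admissible, and Proposition \ref{prop:center} still applies. Elliptic regularity gives the stated regularity of $v_0$.

Now $|\nabla\omega_0(0,x_2)|\ge\eps\rho^{-1}(x_2/\rho)^\nu$ for $0<x_2\le\rho/2$. By \eqref{est:hyp}, the segment $\{0\}\times(0,\rho/2]$ at time $t$ comes from a subset of $\{0\}\times(0,\frac\rho2e^{-\Lambda\eps t}]$. Hence \eqref{eq:axis} yields
\[
\frac{\rho/2}{\|\nabla\omega(t)\|_{L^\infty}}\le\int_0^{\rho/2}\frac{dx_2}{|\nabla\omega(t,0,x_2)|}\le\frac{\rho^2}{(1-\nu)\eps}e^{-(1-\nu)\Lambda\eps t}.
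\]
This proves \eqref{est:Hs} when $(1-\nu)\Lambda\ge\lambda$ and $2\rho\le1-\nu$.
\end{proof}

\subsection{Double Exponential Growth at the Surface}\label{sec:double}
We return to $\calD_0=B_2$ and the smooth profile \eqref{eq:f}, and work in the setting of Proposition \ref{prop:surface}. For an integer $n\ge1$ put
\[
A_n=3n(C_2+\log3n)+1,\qquad\kappa_n=\frac2\pi\,\frac{n^2}{1+n^2}.
\]
If $0\le y_2\le2ny_1$ and $0<y_1\le\frac1{12n}$, then $|y|\le3ny_1\le\frac14$. So \eqref{est:surface} and \eqref{est:Om1} give
\begin{equation}\label{est:sector}
|\dot y-\eps S(t,y_1)\tilde y|<A_n\eps y_1.
\end{equation}
Given $t_0$ and $0<a(t_0)<b(t_0)\le\frac1{12n}$, define for $t\ge t_0$
\begin{equation}\label{eq:ab}
\dot a=-\eps\big(S(t,a)-A_n\big)a,\qquad\dot b=-\eps\big(S(t,b)+A_n\big)b,\qquad k(t)=2\min\{e^{\eps(t-t_0)},n\}.
\end{equation}
By \eqref{est:Om1}, $a$ and $b$ stay positive and $b$ decreases. Let
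\[
\mathcal T(t)=\{y:\ a(t)\le y_1\le b(t),\ 0\le y_2\le k(t)y_1\}.
\]

\begin{lem}\label{lem:trap}
There is $N_n$, depending only on $n$, with the following property. Suppose that $g=1$ on $\mathcal T(t_0)$, that $\log(b/a)(t_0)\ge N_n$, and that $S(t,b(t))\ge A_n+1$ on $[t_0,T]$. Then $g=1$ on $\mathcal T(t)$ for $t\in[t_0,T]$. Moreover, for $t_1:=t_0+\eps^{-1}\log n\le t\le T$,
\begin{gather}
S(t,r)-S(t,b)\ge\kappa_n\log\frac b{6nr}\qquad(a\le r\le b),\label{est:gain}\\
\log\frac ba\ge e^{\kappa_n\eps(t-t_1)},\qquad\|\nabla\omega(t)\|_{L^\infty}\ge4\eps\,\frac ba.\label{est:ratio}
\end{gather}
\end{lem}
\begin{proof}
We argue on the maximal interval where $a<b$. By \eqref{est:sector}, a particle on the left side of $\mathcal T(t)$ has $\dot y_1<\dot a$, and one on the right side has $\dot y_1>\dot b$. On the slanted side,
\[
\frac d{dt}\log\frac{y_2}{y_1}>2\eps\big(S(t,y_1)-A_n\big)\ge2\eps,
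\]
while $\log k$ grows at rate at most $\eps$. The bottom lies on the fluid boundary. Thus a particle in $\mathcal T(t)$ stays in the trapezoids when traced back to $t_0$, and so $g=1$ on $\mathcal T(t)$.

For $t\ge t_1$ we have $k=2n$. By \eqref{est:yz}, the set $\{z\in Q:\ z_2<nz_1,\ 3nr<|z|<b/2\}$ is then mapped into $\mathcal T(t)$. Integrating over this set gives \eqref{est:gain}.

Put $L=\log(b/a)$, so that $\dot L=\eps(S(t,a)-S(t,b)-2A_n)$. Then $\dot L\ge-2A_n\eps$ on $[t_0,t_1]$. Afterwards,
\[
\dot L\ge\kappa_n\eps(L-L_n),\qquad L_n:=\log6n+2A_n/\kappa_n.
\]
With $N_n=L_n+1+2A_n\log n$, it follows that $a<b$ persists and that the first bound in \eqref{est:ratio} holds.

Finally, $g=0$ at $y=0$ and $g=1$ at $y=(a,0)$. These points are joined by a boundary arc of length at most $3a$, by \eqref{est:yz} and $J\le5$. Hence $\|\nabla\omega\|_{L^\infty}\ge\eps/(3a)\ge4\eps b/a$.
\end{proof}

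\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
\textbf{Step 1: the bound \eqref{est:c} under \eqref{hyp}.}
Since $J\ge\frac12$, the set where $g\circ Z\ne1$ has area at most $2\delta^2$ in $Q\cap B_1$. By \eqref{est:Om2}, $S(t,r)\ge A_1+1$ for $r\le\delta$, provided $\delta\le\frac1{12}$ is below a universal constant. Take
\[
n=1,\qquad t_0=0,\qquad b(0)=\delta,\qquad a(0)=\delta e^{-N_1}.
\]
The set $\{2e^{iz}:z\in\mathcal T(0)\}$ is a compact subset of $Q$, so $f=1$ on it when $\rho$ is small. These choices do not involve $M$, $\beta$ or $\eps$. Since $\kappa_1=1/\pi$, Lemma \ref{lem:trap} gives
\begin{equation}\label{est:four}
\|\nabla\omega(t)\|_{L^\infty}\ge4\eps\exp\big(e^{\eps t/\pi}\big).
\end{equation}
The same bound holds in the rigid disk, for all $t\ge0$ and $\eps>0$.

\textbf{Step 2: the bound \eqref{est:c} for $\eps t\le M$.}
We use a weak form of the large surface tension limit (compare \cite{DE}), which needs no regularity bound on the surface. Suppose that \eqref{est:c} fails along $\eps_l\to0$ at times $t_l$, with $\tau_l:=\eps_lt_l\le M$ and $\tau_l\to\tau_*$. In the time $\tau=\eps_lt$, let $g_l$ and $U_l=u_l/\eps_l$ be extended by zero outside the drop, and let $\mathbf 1_l$ be the indicator of the drop. For $\tau>\tau_l$, freeze $g_l$ and $\mathbf 1_l$ and set $U_l=0$. On $(0,M)\times\R^2$,
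\[
\p_\tau g_l+\nabla\cdot(U_lg_l)=0,\qquad\p_\tau\mathbf 1_l+\nabla\cdot U_l=0.
\]
The fields $U_l$ are bounded in $L^\infty_\tau L^2$. By interior elliptic estimates they are also bounded in $L^\infty_\tau H^1(B_r)$, for each $r<2$ and large $l$. As $|g_l|\le1$, along a subsequence $g_l\to g_*$ in $C([0,M];H^{-1}(\R^2))$ and $U_l\rightharpoonup U$ weakly-$*$. Hence $U_lg_l\to Ug_*$ in distributions in $(0,M)\times B_2$.

By Lemma \ref{lem:annulus}, $\mathbf 1_l\to\mathbf 1_{B_2}$. So $U$ is supported in $\overline{B_2}$ and divergence free on $\R^2$, which means that it is tangent to $\p B_2$. Also $\operatorname{curl}U=-g_*$ in $B_2$ for $\tau<\tau_*$. By Yudovich's uniqueness theorem \cite{Yud}, on $[0,\tau_*]$ the function $-g_*$ is the smooth Euler solution in the rigid disk with initial vorticity $-f$. Since $g_l(\tau_l)\to g_*(\tau_*)$, lower semicontinuity gives $\|\nabla g_*(\tau_*)\|_{L^\infty(B_2)}\le\exp(e^{\tau_*/\pi})$. This contradicts \eqref{est:four} for the rigid disk with $\eps=1$.

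\textbf{Step 3: the lower bound in \eqref{est:sharp}.}
Keep $a,b$ from Step 1 and fix $n$. For large $t_0$, let $\hat a,\hat b$ solve \eqref{eq:ab} with this $n$, starting from $\hat a(t_0)=a(t_0)$ and $\hat b(t_0)=\sqrt{a(t_0)b(t_0)}$. The new initial trapezoid lies in the old one. If $t_0$ is large, then $\hat b(t_0)\le\frac1{12n}$ and $\log(\hat b/\hat a)(t_0)\ge N_n$. The ratio $b/\hat b$ is nondecreasing, because $S$ is nonincreasing in $r$ and $A_n\ge A_1$. So \eqref{est:gain} and \eqref{est:ratio} for the old trapezoid give, for $t\ge t_0$,
\[
S(t,\hat b)\ge S(t,\max\{a,\hat b\})\ge\frac1\pi\Big(\frac12e^{\eps t_0/\pi}-\log6\Big)\ge A_n+1
\]
when $t_0$ is large. By Lemma \ref{lem:trap}, the lower limit in \eqref{est:sharp} is at least $\kappa_n$. Now let $n\to\infty$.

\textbf{Step 4: the upper bound in \eqref{est:sharp}.}
This step applies to every smooth admissible $f$. Put $X(t)=e+\|\nabla g(t)\|_{L^\infty}$. We claim that for each unit vector $\mathbf e$,
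\begin{equation}\label{est:strain}
|\mathbf e\cdot(\nabla u)\mathbf e|\le\frac2\pi\eps\log X+C_{M,\beta}.
\end{equation}
By Lemma \ref{lem:h}, it suffices to bound a mixed derivative of $\Psi$ in two orthogonal directions.

Consider a point $Z(t,z)$ with $0<z_2\le\frac12$. Up to a bounded term, such a derivative is $J(z)^{-1}$ times a similar derivative of $\Psi\circ Z$. The odd extension of $\Psi\circ Z$ has Laplacian $\operatorname{sgn}(z_2')G(z')$. On $|z'-z|<\frac12$, the function $G$ has Lipschitz constant at most $C\eps X$, and $|G(z')|\le\eps J(z)+C\eps|z'-z|$. Up to a bounded harmonic term, the derivative is the principal value integral of this Laplacian over that disk against $\sin2\theta/(2\pi r^2)$, in rotated polar coordinates about $z$.

The region $r>1/X$ contributes at most $\frac2\pi\eps J(z)\log X+C\eps$. In $r<1/X$ we may replace $G$ by $G(z)$ at a cost of $C\eps$. The remaining angular integral of $\operatorname{sgn}(z_2')\sin2\theta$ vanishes for $r<z_2$. It is $O(z_2/r)$ for $r>z_2$, since $\sin2\theta$ has mean zero on half circles. So this part is also $O(\eps)$, and \eqref{est:strain} follows at such points. All other points are at distance at least $\frac12$ from $\Gamma_t$, where the same computation applies directly to $\Psi$ without reflection.

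Along a particle, $\frac d{dt}|\nabla\omega|=-(\mathbf e\cdot(\nabla u)\mathbf e)|\nabla\omega|$ with $\mathbf e=\nabla\omega/|\nabla\omega|$. By \eqref{est:strain} and Gronwall's inequality,
\[
\log X(t)\le\Big(\log X(0)+\frac{\pi C_{M,\beta}}{2\eps}\Big)e^{2\eps t/\pi}.
\]
Together with Step 3, this proves \eqref{est:sharp}.
\end{proof}

\end{document}
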